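\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\mathsf{f}}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of the Multi-Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multi-embedding represents each point of a metric space by several points of
a simpler space, in such a way that every path has a short copy. Bartal and
Mendel proved that for every $\beta>1$, an $n$-point metric of aspect ratio
$\Delta$ has a multi-embedding into an ultrametric of size $n^\beta$ with path
distortion $O_\beta(\min\{\log n\log\log n,\ \log\Delta\log\log\Delta\})$.
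Bartal later removed the $\log\log$ factors.

We give a short, self-contained proof of the sharper statement. The space is
split along the ball that maximizes its radius times the drop in an explicit
potential. Comparing this radius with two other radii yields both the size and
the path distortion, and one induction covers the bounds in $n$ and in $\Delta$.
\end{abstract}

\section{Introduction}

Many optimization problems on finite metric spaces become easier when the metric
is a tree, and it is therefore useful to approximate general metrics by trees.
An ordinary embedding cannot do this well: already the $n$-cycle requires
distortion $\Omega(n)$ \cite{RR98}. One remedy is to choose the tree at random
\cite{Bar96}, which gives expected distortion $O(\log n)$ \cite{FRT04}. Another,
due to Bartal and Mendel \cite{BM04}, is to keep a single tree and allow it to
contain several copies of each point. The trees in question are of the following
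kind.

\begin{definition}[Ultrametric]
Let $T$ be a rooted tree whose leaves are labelled $0$ and whose internal
vertices have positive labels, with no child labelled higher than its parent.
The \emph{ultrametric} defined by $T$ is the set of its leaves, where the
distance between two leaves is the label of their least common ancestor. Its
\emph{size} is the number of leaves.
\end{definition}

A \emph{path} in a metric space is a finite sequence $p=\la u_1,\ldots,u_m\ra$
of points, with repetitions allowed. Its \emph{steps} are the $m-1$ consecutive
pairs, and its length is $\ell(p)=\sum_{i<m}d(u_i,u_{i+1})$.

\begin{definition}[Multi-Embedding and Path Distortion \cite{BM04}]
A \emph{multi-embedding} of $M$ in $N$ is given by a surjection $\f:N\to M$. It
is \emph{non-contractive} if $d_N(u,v)\ge d_M(\f(u),\f(v))$ for all $u,v\in N$.
A \emph{lift} of a path $\la u_1,\ldots,u_m\ra$ in $M$ is a path
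$\la u'_1,\ldots,u'_m\ra$ in $N$ with $\f(u'_i)=u_i$ for all $i$. A
non-contractive multi-embedding has \emph{path distortion} at most $\alpha$ if
every path $p$ in $M$ has a lift of length at most $\alpha\,\ell(p)$.
\end{definition}

Throughout, $M=(V,d)$ has $n\ge2$ points and is scaled so that its smallest
non-zero distance is $1$. Its diameter $\Delta$ is then its \emph{aspect ratio}.
Logarithms are to base $2$.

The main theorem of \cite{BM04} gives, for every fixed $\beta>1$, an efficiently
constructible multi-embedding of $M$ into an ultrametric of size $n^\beta$ with
path distortion
$O_\beta(\min\{\log n\log\log n,\ \log\Delta\log\log\Delta\})$.%
\footnote{Path distortion is never below $1$, so the logarithms in such bounds
are understood to be at least $1$.}
Bartal \cite[Theorem~7]{Bar21} showed that the $\log\log$ factors are
unnecessary; see also Filtser and Le \cite[Appendix~A]{FL21}. In
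Section~\ref{sec:ultra} we give a new proof of this stronger result.

\begin{theorem}\label{thm:main}
For every $\beta>1$, every metric space with $n$ points and aspect ratio
$\Delta$ has a multi-embedding into an ultrametric of size at most $n^\beta$
with path distortion at most
\[
16\,\frac{\beta+1}{\beta-1}\,\min\{\log n,\ \log 2\Delta\}.
\]
It can be constructed deterministically in time $O(n^{\beta+2})$.
\end{theorem}

The proofs in \cite{BM04,Bar21,FL21} share one recursion, which we also use. It
was introduced in \cite{BM04} as a counterpart to the metric Ramsey
constructions of \cite{BBM06,BLMN05}. Given a subspace $X$, one chooses two
concentric balls $K\subseteq A$, embeds $A$ and $X\setminus K$, and joins the two
trees. The shell $A\setminus K$ is thereby duplicated. It has to be light, to
keep the tree small, and wide, to keep the lifts short.

In \cite{BM04} the shell is one of several of equal width. It is found by a
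doubly exponential iteration, carried out once for $n$ and once for $\Delta$, and
the number of shells is the source of the $\log\log$ factors. The simplest
earlier proof we know of is that of \cite{Bar21}, on which \cite{FL21} builds. It
selects a center with extremal growth ratio and finds a shell by pigeonhole. The
losses are telescoped through an auxiliary quantity, the weight of the heaviest
ball at the current scale. A second version of the decomposition lemma ensures
that the cluster has at most half the points, and the path distortion is then
obtained by invoking the analysis in \cite{BM04}.

Our proof replaces the shell counting, the growth ratios and the heaviest balls
by one maximization. For the bound in terms of $n$ alone, the rule is
\[
\text{choose $r$ to maximize}\quad r\cdot\log\frac{|X|}{|B(x,r)|},
\qquad\text{and put}\quad A=B(x,r),\quad K=B(x,r/\beta),
\]
where $x$ is an endpoint of a diameter. Comparing $r$ with $r/\beta$ gives
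$|K|/|X|\ge(|A|/|X|)^\beta$, which is exactly the condition sought in
\cite{BM04}. Comparing $r$ with $\diam(X)/4$ shows that the shell can be narrow
only if $A$ is much smaller than $X$. In that case paths are correspondingly
cheaper to lift inside $A$, and the saving pays for crossing the shell. To obtain
the bound in terms of $\Delta$ as well, we add a multiple of the logarithm of the
diameter to the logarithm of the cardinality and apply the same rule.

Several ingredients come from earlier work. Charging a cut to the logarithm of a
volume ratio, so that the charges telescope, is Seymour's idea \cite{Sey95}; see
Anand \cite{Ana26} for a recent account, and for a different way of avoiding the
$\log\log$ loss in layout problems. An extremal choice relating the radius of a
ball to its cardinality appears in \cite{ABN07}. The form of our inductive size
bound follows \cite{Bar21}. The choice of the center, the use of a size bound
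that depends on the diameter, and the idea of lifting shell crossings on the
side of $A$ are from \cite{BM04}. What we believe to be new is the maximization
rule, together with the single potential that controls both size and distortion.

\section{Applications}\label{sec:appl}

We briefly recall what Theorem~\ref{thm:main} is used for. Nothing in this
section is new, and it is not needed in the proof.

Suppose that $M$ has an efficiently constructible multi-embedding in $N$ with
path distortion $\alpha$. It is shown in \cite[Section~2]{BM04} that a
$\rho$-competitive algorithm for metrical task systems on $N$ yields an
$\alpha\rho$-competitive algorithm on $M$, and that a $\rho$-approximation for
group Steiner tree on $N$ yields a $2\alpha\rho$-approximation on $M$. On an
ultrametric of size $\Gamma$, randomized algorithms achieve $\rho=O(\log\Gamma)$
for the first problem \cite{BCLL21}, and $\rho=O(\log\Gamma\log k)$ for the
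second, where $k$ is the number of groups \cite{GKR00}. Taking $\beta=2$ gives
the following.

\begin{corollary}
Let $L=\min\{\log n,\log2\Delta\}$. On $M$, metrical task systems have a
randomized $O(L\log n)$-competitive algorithm, and group Steiner tree has a
randomized polynomial time $O(L\log n\log k)$-approximation algorithm.
\end{corollary}

\section{Multi-Embedding into Ultrametrics}\label{sec:ultra}

We prove Theorem~\ref{thm:main} in a more general form, with a parameter
$\lambda\ge0$ that weighs diameter against cardinality. Define the
\emph{potential} of a non-empty set $X\subseteq V$ by
\[
h(X)=\log|X|+\lambda\log\max\{1,\,2\diam X\}.
\]
Singletons have potential $0$. Since the second term is monotone,
\begin{equation}\label{eq:mono}
h(X)-h(Y)\ \ge\ \log\frac{|X|}{|Y|}\ \ge\ 0
\qquad\text{whenever }\emptyset\ne Y\subseteq X .
\end{equation}

\begin{theorem}\label{thm:general}
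Let $\eps>0$, $\lambda\ge0$ and $C=8(1+1/\eps)/(1+\lambda)$. Every non-empty
$X\subseteq V$ has a multi-embedding into an ultrametric $T(X)$ with size
$\Gamma\le|X|\,2^{\eps h(X)}$ and path distortion at most $C\,h(X)$. It can be
constructed in time $O(|X|^2\,\Gamma)$.
\end{theorem}

\begin{proof}
We use induction on $|X|$. A singleton is represented by a single leaf, so
assume that $D=\diam X\ge1$.

\medskip\noindent\emph{Construction.}
The open balls of radius $D/4$ around two points of $X$ at distance $D$ are
disjoint, so one of them contains at most half of $X$. Let $x$ be its center, and
for $s>0$ write
\[
B(s)=\{y\in X:\ d(x,y)<s\},\qquad g(s)=h(X)-h(B(s)).
\]
The ball $B(D/4)$ has at most $|X|/2$ points and diameter at most $D/2$, and
hence $g(D/4)\ge1+\lambda$.

Choose $r>0$ to maximize $r\,g(r)$. The maximum is attained at one of the
distances $d(x,y)$, $y\in X$, because $g\ge0$ is constant on each interval
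$(a,b]$ between consecutive such distances and vanishes beyond the last one.
Comparing $r$ with $r/(1+\eps)$ and with $D/4$ gives
\begin{align}
g\bigl(r/(1+\eps)\bigr)&\le(1+\eps)\,g(r),\label{eq:light}\\
r\,g(r)&\ge(1+\lambda)D/4.\label{eq:wide}
\end{align}
Put $A=B(r)$ and $K=B(r/(1+\eps))$. Then $x\in K\subseteq A$, and $A\ne X$ since
$g(r)>0$. So $A$ and $X\setminus K$ are non-empty proper subsets of $X$ that
together cover $X$. Let $T(X)$ consist of a root labelled $D$ with the two
subtrees $T(A)$ and $T(X\setminus K)$. Every vertex is labelled by the diameter
of the set its leaves represent, so this is a non-contractive multi-embedding
into an ultrametric.

\medskip\noindent\emph{Size.}
By \eqref{eq:mono} and \eqref{eq:light},
\[
\log\frac{|A|}{|K|}\ \le\ h(A)-h(K)\ =\ g\bigl(r/(1+\eps)\bigr)-g(r)\ \le\
\eps\,g(r)\ =\ \eps\bigl(h(X)-h(A)\bigr).
\]
Thus $T(A)$ has at most $|A|\,2^{\eps h(A)}\le|K|\,2^{\eps h(X)}$ leaves. The
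other subtree has at most $|X\setminus K|\,2^{\eps h(X)}$ leaves, and the two
bounds add up to $|X|\,2^{\eps h(X)}$.

The tree is binary, so it has fewer than $\Gamma$ internal vertices. Each takes
time $O(|X|^2)$: we find a diameter, sort the points by distance from $x$, and
add them one at a time while updating the diameter of the ball.%
\footnote{Real operations, including logarithms, are counted at unit cost, but
exact values are not needed. If $r\,g(r)$ is only within a factor $1+\eps$ of
the maximum, the same proof works with $2\eps+\eps^2$ in place of $\eps$ in the
size bound and $(1+\eps)C$ in place of $C$.}

\medskip\noindent\emph{Path distortion.}
Let $p$ be a path in $X$. If $p$ stays in $A$, lift it to $T(A)$ by induction.
Otherwise, call a maximal subpath of $p$ inside $A$ a \emph{visit} if it meets
$K$. Deleting the visits leaves subpaths that lie in $X\setminus K$. By
induction, lift each visit to $T(A)$ and each leftover subpath to
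$T(X\setminus K)$. Together these form a lift of $p$.

For a visit $q$, let $q^+$ be $q$ extended by the one or two steps of $p$
adjacent to it. These steps lead out of $A$. So $q^+$ contains a point of $K$ and
a point outside $A$, and therefore $\ell(q^+)\ge r-r/(1+\eps)=r/(1+1/\eps)$.
By \eqref{eq:wide},
\[
C\,g(r)\,\ell(q^+)\ \ge\ \frac{8\,r\,g(r)}{1+\lambda}\ \ge\ 2D .
\]
Each added step costs at most $D$ in $T(X)$, so the lift of $q^+$ has length at
most
\[
C\,h(A)\,\ell(q)+2D\ \le\ C\bigl(h(A)+g(r)\bigr)\,\ell(q^+)\ =\
C\,h(X)\,\ell(q^+).
\]
A leftover subpath is stretched by a factor of at most
$C\,h(X\setminus K)\le C\,h(X)$. No step joins two different visits, so the paths
$q^+$ and the leftover subpaths partition the steps of $p$. Summing over them,
the lift of $p$ has length at most $C\,h(X)\,\ell(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X=V$, $\eps=(\beta-1)/2$ and $\lambda=\log n/\log2\Delta$, so that
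$h(V)=2\log n$. The size is at most $n^{1+2\eps}=n^\beta$, and the path
distortion is at most
\[
16\Bigl(1+\frac1\eps\Bigr)\frac{\log n}{1+\lambda}\ \le\
16\,\frac{\beta+1}{\beta-1}\,\min\{\log n,\ \log2\Delta\}.\qedhere
\]
\end{proof}

The theorem is also stated in \cite[Section~3]{BM04} as a trade-off with an
integer parameter. That version follows as well.

\begin{corollary}
For every integer $t\ge1$, $M$ has an efficiently constructible multi-embedding
with path distortion $O(t\min\{\log n,\log2\Delta\})$ into an ultrametric of size
at most $n^{\beta_t}$, where
$\beta_t=\min\{(\log n)^{1/t},\,[t\log(4\Delta)]^{2/t}\}$.
\end{corollary}

\begin{proof}
If $n=2$ then $\beta_t=1$ and $M$ is itself an ultrametric. If $n\ge3$ then
$\beta_t\ge(\log3)^{1/t}\ge1+1/(3t)$. Apply Theorem~\ref{thm:main} with
$\beta=1+1/(3t)$, for which $(\beta+1)/(\beta-1)=6t+1$.
\end{proof}

For fixed $\beta$, Theorem~\ref{thm:main} is optimal up to a constant factor.
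Indeed, the $n$-point path, whose aspect ratio is $n-1$, requires path distortion
$\Omega(\log n)$ in an ultrametric of any size \cite[Section~3]{BM04}.

\section{Discussion}

The proof is short because it asks less of the shell than the earlier ones do.
The decomposition of \cite{Bar21} always provides a shell of width
$\Omega(\eps D)$. Such a guarantee is what the metric Ramsey theorem and the clan
embeddings of \cite{FL21} rely on, and our rule does not supply it. Path
distortion is a sum over the levels of the recursion, and for such a sum it
suffices that a narrow shell be accompanied by a large drop in potential. It
would be interesting to know whether the same rule shortens other
region-growing arguments in which the losses are summed along a branch of the
recursion.

\end{document}
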